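\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{Path-by-path uniqueness for all bounded drifts at once}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $\R^d$-valued L\'evy Brownian field on $\R^{1+m}$ gives a Brownian motion
$W_\theta$ on each line $\R\times\{\theta\}$. We prove that almost surely, for
every bounded Borel $f$, the equation $dx=f(t,x)dt+dW_\theta$ has exactly one
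solution from every starting point, except for a set of $\theta$ of Hausdorff
dimension at most $1+d/2$. The drift may depend on the field in any way, and
the bound is attained when $d\geq2$. The corresponding dimension in path space
is $d+2$, and this number is not special to Brownian motion: for $d\geq2$ it
is the least dimension of a vector space of paths in which, for every bounded
Borel $f$, almost every path gives existence and uniqueness.
\end{abstract}

\maketitle

\section{Introduction}\label{int}

By a {\em drift} we mean a bounded Borel function $f:[0,1]\times\R^d\to\R^d$.
Given a continuous path $w:[0,1]\to\R^d$, we study the equation
\begin{equation}\label{eq1}
x(t)=y+w(t)-w(s)+\int_s^tf(r,x(r))dr,\qquad s\leq t\leq1.
\end{equation}
Call $w$ {\em good} for $f$ if (\ref{eq1}) has exactly one continuous solution
for every $s\in[0,1)$ and $y\in\R^d$, and {\em bad} otherwise. When $w$ is a
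Brownian motion, Veretennikov \cite{ver} proved that there is a unique adapted
solution. Davie \cite{dav}, answering a question of Krylov, removed the
adaptedness: once $f$ is fixed, almost every Brownian path gives just one
solution.

Davie's null set depends on $f$, and it has to. If $\dot x=g(x)$ is ill-posed,
then any path $w$ is bad for $f(t,x)=g(x-w(t))$. So his theorem says nothing
about drifts which are built from the noise. Our question is how many paths one
drift can make bad, if it is chosen after all of them have been seen.

Let $B$ be L\'evy's Brownian field on $\R^{1+m}$ with values in $\R^d$. Its
components are independent, continuous, centred and Gaussian, with
$\IE(B_i(z)-B_i(z'))^2=|z-z'|$. For each $\theta\in\R^m$,
\[W_\theta(t)=B(t,\theta)-B(0,\theta)\]
is a standard Brownian motion. Our main result is the following, in which
$\dim$ is Hausdorff dimension.

\begin{thm}\label{mth} Let $d,m\geq1$. Almost surely, every drift $f$ satisfies
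\begin{equation}\label{main}
\dim\{\theta\in\R^m:\ W_\theta\text{ is bad for }f\}\leq1+\frac d2.
\end{equation}
If $d\geq2$ and $m\geq1+d/2$, then almost surely there is a drift for which
equality holds.
\end{thm}

Here the null set is independent of $f$. The drift may be any function of the
whole field, with no adaptedness, regularity or measurability in its dependence
on $B$. Davie's theorem follows on fixing $f$ and taking $m>1+d/2$, and it is
not used in the proof.

The map $\theta\mapsto W_\theta$ behaves like a square root on distances, so
(\ref{main}) corresponds to dimension $d+2$ in the space $X$ of continuous
paths with $w(0)=0$, under the supremum norm. The next two theorems show that
this is the amount of randomness which regularisation by noise requires.

\begin{thm}\label{lin} There is a linear subspace $V\subset X$ of dimension
$d+2$ such that, for every drift $f$, Lebesgue almost every $w\in V$ is good for
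$f$. If $d\geq2$, then for every subspace of dimension at most $d+1$ there is
a drift for which almost every path in the subspace is bad.
\end{thm}

\begin{thm}\label{low} Let $d\geq2$, $d\leq D<d+2$ and $0<\alpha<1-(D-d)/2$.
Let $\mu$ be a Borel probability measure on $X$ such that
\begin{enumerate}
\item[(a)] the law of $w(t)$ is absolutely continuous for almost all $t$;
\item[(b)] $\mu$ is carried by countably many sets, each of which can be
covered by $O(r^{-D})$ balls of radius $r$ as $r\to0$.
\end{enumerate}
Then there is a drift $f$ with $|f|\leq1$, which is $\alpha$-H\"older in $x$
uniformly in $t$, such that (\ref{eq1}) with $s=0$, $y=0$ has more than one
solution for $\mu$-almost every $w$. It can be chosen to vanish outside any
prescribed open interval of time.
\end{thm}

Davie's theorem has been extended to unbounded drifts \cite{all}, fractional
noise \cite{cg,blm} and multiplicative noise \cite{hl}, with null sets depending
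on the time-dependent drift. For drifts independent of time, one path can serve
a whole class \cite{cg,hp}. Random drifts have been treated under Malliavin
differentiability assumptions \cite{dr,zhao}. Galeati and Gubinelli \cite{gg}
proved that regularising paths are prevalent, using fractional Brownian motion
as a transverse measure. Since adding a fixed path to $w$ amounts to changing
$f$, the space $V$ is a finite-dimensional probe in the sense of \cite{hsy}, and
it is the same probe for all drifts. Hess-Childs and Rowan \cite{hr} showed that
noise which is too smooth cannot restore uniqueness. Theorem \ref{low} is a
different obstruction, which applies however rough the paths are.
\vspace{.2cm}\\
{\bf Idea of proof.} At resolution $\rho$, a drift acts on Brownian paths
through its behaviour on $\rho^{-d-2}$ parabolic cells, so there are in effect
only about $\exp(\rho^{-d-2})$ drifts. The fluctuations of $B$ of size $\rho$
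are independent over cubes of side $\rho^2$ in the $\theta$ variable. If a
fixed drift is unlikely to misbehave over one cube, a union bound shows that no
drift misbehaves over much more than $\rho^{-d-2}$ cubes. This suggests
(\ref{main}).

The difficulty is that the larger fluctuations of $B$ are shared by many cubes,
and must be treated as known to the drift. We therefore reveal $B$ one range of
scales at a time and average the drift over the part not yet revealed. Section
\ref{bes} shows that revealing the next range changes the derivative of the
averaged flow only slightly on short time intervals, whatever has been revealed
before. The flows are estimated in complex strips, so that no derivatives are
lost when this step is iterated in section \ref{pf}. Section \ref{sh} proves
Theorem \ref{low} and the equality in (\ref{main}), section \ref{fd} proves
Theorem \ref{lin}, and section \ref{app} gives an application to stability.
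\vspace{.2cm}\\
{\bf A reduction.} Put $f^w(t,x)=f(t,w(t)+x)$. In terms of $u=x-w$, equation
(\ref{eq1}) reads
\begin{equation}\label{eq2}
u(t)=u(s)+\int_s^tf^w(r,u(r))dr.
\end{equation}
Let $f_P$ agree with $f$ for $x\in[-P/2,P/2)^d$ and have period $P$ in each
space variable. The solutions from a given point stay in a bounded set
independent of $P$, so a path which is good for all $f_P$, $P\in\mathbb N$, is
good for $f$. For the positive assertions we may therefore fix integers $M,P$
and work in the class $\cD$ of $P$-periodic drifts with $|f|\leq M$ everywhere.
Lebesgue norms of periodic functions are taken over one period.

Let $\Phi$ be the set of $M$-Lipschitz functions $u:[0,1]\to\R^d$. For a bounded
Borel function $h$ we write
\[[h]_\tau=\sup\left|\int_Jh(t,u(t))dt\right|,\]
where the supremum is over $u\in\Phi$ and intervals $J\subset[0,1]$ with
$|J|\leq\tau$.\vspace{.2cm}\\
{\bf Remark.} We do not claim that the numbers $1+d/2$ and $d+2$ are optimal
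when $d=1$. Nor do we decide whether the set in (\ref{main}) is always Lebesgue
null when $m=1+d/2$.

\section{The basic estimate}\label{bes}

We use a finite range decomposition of $B$, of the standard kind described in
\cite{bgm}. Cancellations coming from such a decomposition of a random drift,
rather than of the noise, are used to prove uniqueness in \cite{chr}.

Let $\psi\geq0$ be smooth and radial on $\R^{1+m}$, with support in
$\{|z|\leq1/2\}$. Put $\sigma=\|\psi\|_2$ and
$q(r)=\|\psi(\cdot+re_1)-\psi\|_2^2$, and normalise $\psi$ so that
$\int_0^\infty q(1/s)ds=1$. Let $\Xi$ be an $\R^d$-valued white noise on
$\R^{1+m}\times(0,\infty)$, and set
\[Z_{a,b}(z)=\int_{\{a<s<b\}}s^{-(1+m)/2}\psi\left(\frac{z-z'}s\right)
\Xi(dz',ds).\]
Each component of $Z_{a,b}(z)$ has variance $\sigma^2(b-a)$, and each component
of $Z_{a,b}(z)-Z_{a,b}(z')$ has variance $\int_a^bq(|z-z'|/s)ds$. The increments
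make sense also for $b=\infty$, and those of $Z_{0,\infty}$ are the increments
of L\'evy's field. The restrictions of $Z_{a,b}$ to sets at mutual distance at
least $b$ are independent.

Fix $0<\kappa\leq1/10$, and negative integer powers $\rho_n$ of 2 with
\[\rho_n^{1+2\kappa}\leq\rho_{n+1}\leq\rho_n^{1+\kappa}.\]
Write $\ell_n=\rho_n^2$, $L_n=\log(1/\rho_n)$ and $Z_n=Z_{\ell_{n+1},\ell_n}$.
An {\em $n$-block} is a dyadic subinterval of $[0,1]$ of length $\ell_n$. In
this section and the next, constants $C,c>0$ may depend on $d,m,M,P,\psi,\kappa$
and may change from line to line.

Let $\gamma_n$ be the centred Gaussian density with covariance
$\sigma^2\ell_n\Id$, and let $\Gamma_n$ be convolution with $\gamma_n$ in the
space variable. Put $S(r)=\{x\in\mathbb C^d:|\im x|\leq r\}$. For $g\in\cD$ the
function $\Gamma_ng$ is entire in $x$, and for each $k\geq0$
\begin{equation}\label{der}
|\nabla^k\Gamma_ng|\leq C_k\rho_n^{-k}\quad\text{on }[0,1]\times S(10\rho_n).
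\end{equation}
For a drift $b$ which is entire in $x$, with complex flow $\phi_{s,t}$, let
\[\Delta(b,\rho,\tau)=\sup\{|\nabla\phi_{s,t}(x)-\Id|:\ 0\leq s\leq t\leq1,\
t-s\leq\tau,\ x\in S(\rho)\}.\]
We use the operator norm here, and take $\Delta=\infty$ if one of the
trajectories involved blows up. The object of this section is to prove:

\begin{prop}\label{be} Given $C_0,p>0$ there is $C$ such that the following
holds for all large $n$. Let $\theta\in\R^m$, let $g,\tilde g\in\cD$, let
$\zeta,\tilde\zeta$ be continuous paths, all non-random, and put
\[b(t,x)=\Gamma_n\tilde g(t,\tilde\zeta(t)+x),\qquad
b'(t,x)=\Gamma_{n+1}g(t,\zeta(t)+Z_n(t,\theta)+x).\]
Suppose that for every $n$-block $I$ and $x\in S(\rho_n)$
\begin{equation}\label{mean}
\left|\int_I(\IE b'-b)(t,x)dt\right|\leq C_0\rho_n\ell_n.
\end{equation}
Then, with probability at least $1-\rho_n^p$, we have for all $\tau\in(0,1]$:
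\begin{enumerate}
\item[(i)] $[b'-b]_\tau\leq C(\rho_n^{1/5}\tau+\rho_n^{3/2})$;
\item[(ii)] $\Delta(b',\rho_{n+1},\tau)\leq\Delta(b,\rho_n,\tau)
+C(\sqrt{L_n\tau}+\sqrt{\rho_n})$, provided the right side is less than $1/2$.
\end{enumerate}
\end{prop}

For the rest of the section we drop the index $n$, and write
$\rho'=\rho_{n+1}$, $Z(t)=Z_n(t,\theta)$ and $\cF_t=\sigma(Z(r):r\leq t)$. For
large $n$,
\begin{equation}\label{num}
40\rho'\leq\rho,\qquad L\ell/\rho'\leq\sqrt\rho,\qquad
(\ell/\rho')^2\leq\rho,\qquad(\ell/\rho')^3\leq\ell.
\end{equation}
Note that $\IE b'(t,x)=\Gamma_ng(t,\zeta(t)+x)$.

We need two lemmas. The first is a stationary analogue of the second moment
case of Davie's estimate \cite[Proposition 2.1]{dav}.

\begin{lemma}\label{l1} Let $J\subset[0,1]$ be an interval with $|J|\leq\ell$,
let $x\in S(10\rho')$, and let $a$ be a non-random complex Borel function with
$|a|\leq1$. Then
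\[\IE\left|\int_Ja(t)\nabla b'(t,x)dt\right|^2\leq C\ell.\]
\end{lemma}

\begin{proof} Let $\tilde\gamma$ be the Gaussian density with
$\tilde\gamma*\tilde\gamma=\gamma_{n+1}$, and put
\[G_t(y)=a(t)(g*\tilde\gamma)(t,\zeta(t)+x+y),\qquad
Y(t)=Z(t)+2^{-1/2}Z_{0,\ell_{n+1}}(t,\theta).\]
Then $|G_t|\leq C$ on $\R^d$ and
$a(t)\nabla b'(t,x)=\IE(\nabla G_t(Y(t))\,|\,Z)$. By Jensen's inequality it is
enough to bound the second moment of $\int_J\nabla G_t(Y(t))dt$.

The components of $Y$ are independent stationary Gaussian processes, with
variance $v\in[\sigma^2\ell/2,\sigma^2\ell]$ and correlation function $r\geq0$.
Since $q=2\sigma^2$ on $[1,\infty)$, for $|t|\leq\ell$ we have
\[2v(1-r(t))\geq\frac12\int_0^\ell q(|t|/s)ds\geq\sigma^2|t|.\]
Thus $r(t)\leq1-|t|/(2\ell)$, and $\int_{-\ell}^\ell r(t)^{k-1}dt\leq4\ell/k$
for $k\geq1$.

Let $G_t=\sum_kG_{t,k}$ be the decomposition into Hermite polynomials of degree
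$k$ in $L^2(N(0,v\Id))$. The components of $\nabla G_{t,k}$ are Hermite
polynomials of degree $k-1$, and $\|\nabla G_{t,k}\|^2=kv^{-1}\|G_{t,k}\|^2$.
By Mehler's formula and Schur's test,
\[\begin{split}\IE\left|\int_J\nabla G_t(Y(t))dt\right|^2
&=\sum_{k\geq1}\int_J\int_Jr(t-s)^{k-1}
\langle\nabla G_{s,k},\nabla G_{t,k}\rangle\,ds\,dt\\
&\leq\frac{4\ell}v\int_J\sum_{k\geq1}\|G_{t,k}\|^2dt\leq C\ell.\end{split}\]
\end{proof}

\begin{lemma}\label{l2} If $Q$ is a bounded measurable function of the
restriction of $Z$ to an interval of length $2\ell$, then the derivative at
$y=0$ of $\R^d\ni y\mapsto\IE Q(Z+y)$ has norm at most
$C\rho^{-1}(\IE|Q(Z)|^2)^{1/2}$.
\end{lemma}

\begin{proof} Let $t_0$ be the midpoint of the interval. Define
\[h(z',s)=\frac2{\ell\|\psi\|_1}s^{-(1+m)/2}\quad\text{if }\ell/2<s<\ell
\text{ and }|z'-(t_0,\theta)|<2\ell,\]
and $h=0$ otherwise. Adding $yh$ to $\Xi$ adds $y$ to $Z$ on the interval, and
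$\|h\|_2\leq C/\rho$. By the Cameron--Martin formula the derivative is
$\IE(Q(Z)\,\Xi(h))$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{be}] (i) Let $T$ be a power of 2 in
$[\rho^{3/2}/2,\rho^{3/2}]$, and let $J$ be a dyadic interval of length $T$.
For real $x$, the integrals of $(b'-b)(t,x)$ over the blocks in $J$ are bounded
by $2M\ell$ and have means at most $C_0\rho\ell$. Those over alternate blocks
are independent. By Hoeffding's inequality,
\[\left|\int_J(b'-b)(t,x)dt\right|\leq CT\rho^{1/5}\]
except with probability $C\exp(-c\rho^{-1/10})$. Take a union over $J$ and over
$x$ in a $\rho^4$-net of a period cell. By (\ref{der}) the bound then holds for
all real $x$. Replacing $u\in\Phi$ on $J$ by its initial value costs
$CT^2/\rho'\leq CT\rho^{1/5}$. Any interval consists of intervals $J$ and at
most two shorter pieces, so (i) holds except with probability $o(\rho^p)$.

(ii) Let $\phi,\phi'$ be the flows of $b,b'$. Fix endpoints $s<t$ of blocks with
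$\Delta(b,\rho,t-s)\leq1/2$. For $s\leq r\leq t$ put
\[\Lambda_r=\phi_{r,t},\qquad H_r(y)=\nabla\Lambda_r(y)(b'-b)(r,y).\]
We have $|\nabla\Lambda_r|\leq3/2$ on $S(\rho)$ and
$\partial_r\Lambda_r=-\nabla\Lambda_r\,b$. Cauchy's estimates give, on
$S(\rho/2)$,
\begin{equation}\label{lam}
|\nabla^k\Lambda_r|\leq C_k\rho^{1-k}\quad(k\geq1),\qquad
|\nabla\Lambda_r-\nabla\Lambda_{r'}|\leq C|r-r'|/\rho.
\end{equation}
In particular $|\nabla^kH_r|\leq C_k(\rho')^{-k}$ on $S(10\rho')$.
Differentiating $\Lambda_r(\phi'_{s,r}(x))$ in $r$, we obtain
\begin{equation}\label{var}
\phi'_{s,t}(x)-\phi_{s,t}(x)=\int_s^tH_r(\phi'_{s,r}(x))dr
\end{equation}
as long as the trajectory stays in $S(10\rho')$.

For a block $I=[t_I,t_I+\ell]\subset[s+2\ell,t]$ let $s_I=t_I-2\ell$ and
\[G_I(y)=\int_IH_r(\phi'_{s_I,r}(y))dr,\qquad y\in S(4\rho').\]
This is well defined, because in time $3\ell$ a trajectory moves by at most
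$C\ell\ll\rho'$. We claim that for $y\in S(3\rho')$
\begin{equation}\label{three}
\begin{gathered}
|\nabla G_I(y)|\leq C\ell/\rho',\qquad
\IE(|\nabla G_I(y)|^2\,|\,\cF_{s_I})\leq C\ell,\\
|\IE(\nabla G_I(y)\,|\,\cF_{s_I})|\leq C\ell.
\end{gathered}
\end{equation}
The first bound follows from $|G_I|\leq C\ell$ by Cauchy's estimate. For the
others we use Taylor's formula:
\begin{equation}\label{tay}
G_I(y)=\int_IH_r(y)dr+\int_I\int_{s_I}^r\nabla H_r(y)b'(r',y)dr'dr+R(y).
\end{equation}
Here $|R|\leq C\ell^3/(\rho')^2$ on $S(4\rho')$. By (\ref{num}), on $S(3\rho')$
we have $|\nabla R|\leq C\ell$, and the double integral has derivative at most
$C\rho$. The derivative of the first integral is
$\int_I\nabla\Lambda_r(y)\nabla b'(r,y)dr+O(\rho)$, and it is independent of
$\cF_{s_I}$. So Lemma \ref{l1} gives the second bound in (\ref{three}).

For the third bound let $E(y)=\IE\int_IH_r(y)dr$. By (\ref{mean}) and
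(\ref{lam}), $|E|\leq C\rho\ell$ on $S(\rho/2)$. Hence $|\nabla E|\leq C\ell$
and $|\nabla^2E|\leq C\ell/\rho$ on $S(\rho/4)$. This deals with the first
integral in (\ref{tay}). We split the double integral at $r'=t_I-\ell$. The
restriction of $Z$ to $I$ is independent of $\cF_{t_I-\ell}$, so the part with
$r'\leq t_I-\ell$ has conditional expectation
\[\nabla E(y)\int_{s_I}^{t_I-\ell}b'(r',y)dr'\]
given $\cF_{t_I-\ell}$. The derivative of this is at most
$C\ell^2/\rho'\leq C\ell$.

The remaining part depends only on the restriction of $Z$ to
$[t_I-\ell,t_I+\ell]$, and so is independent of $\cF_{s_I}$. It equals $Q(y,y)$,
where
\[Q(y,y')=\int_{t_I-\ell}^{t_I+\ell}\left\{\int_{\max(t_I,r')}^{t_I+\ell}
N_r(y,y')dr\right\}b'(r',y')dr',\]
\[N_r(y,y')=\nabla^2\Lambda_r(y)\{b'(r,y')-b(r,y)\}
+\nabla\Lambda_r(y)\{\nabla b'(r,y')-\nabla b(r,y)\}.\]
For $y\in S(\rho/2)$ and $y'\in S(4\rho')$ the inner integral has $L^2$ norm at
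most $C\rho$, by (\ref{lam}) and Lemma \ref{l1}. Thus $Q(y,y')$ has $L^2$ norm
at most $C\rho\ell$. For $y,y'\in S(3\rho')$, Cauchy's estimate now gives
$|\nabla_y\IE Q|\leq C\ell$. Since $Q$ depends on $y'$ only through $Z+y'$,
Lemma \ref{l2} gives $|\nabla_{y'}\IE Q|\leq C\ell$. This proves (\ref{three}).
By continuity in $y$, these bounds also hold for $\cF_{s_I}$-measurable $y$.

Next fix $x\in S(2\rho')$. Define
\[\xi_I=\nabla G_I(\phi'_{s,s_I}(x))\nabla\phi'_{s,s_I}(x)\]
if $\phi'_{s,s_I}(x)$ exists, lies in $S(3\rho')$ and has derivative of norm at
most 2, and $\xi_I=0$ otherwise. Then $\xi_I$ is $\cF_{t_I+\ell}$-measurable.
Along every third block, the variables $\xi_I-\IE(\xi_I|\cF_{s_I})$ are
therefore martingale differences. Freedman's inequality \cite{fr} states that a
sum of real martingale differences, each bounded by $a$ and with total
conditional variance at most $v$, exceeds $\lambda$ with probability at most
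$\exp(-\lambda^2/(2v+2a\lambda))$. With (\ref{three}) and (\ref{num}) it gives
\begin{equation}\label{fre}
\Big|\sum_I\xi_I\Big|\leq C\big(\sqrt{L(t-s)}+\sqrt\rho\big),
\end{equation}
except with a probability which is smaller than any given power of $\rho$ if
$C$ is large enough. So we may assume that (\ref{fre}) holds for all the pairs
$s,t$ considered, and all $x$ in a $\rho^4$-net of $S(2\rho')$ modulo periods.

The rest is deterministic. Let $\tau$ be as in (ii), let $s$ be an endpoint of
a block, and for arbitrary $t\in[s,s+\tau]\cap[0,1]$ put
\[h(t)=\sup_{x\in S(2\rho')}|\nabla\phi'_{s,t}(x)-\Id|.\]
Suppose $h\leq1/2$ on $[s,t]$. As $\phi'$ preserves $\R^d$, the trajectories
from $S(2\rho')$ then stay in $S(3\rho')$, so the conditions in the definition
of $\xi_I$ are met. With $J_r=\nabla\phi'_{s,r}(x)$ we have
$|J_r|,|J_r^{-1}|\leq2$ and
\[\nabla^2\phi'_{s,t}(x)=\int_s^tJ_tJ_r^{-1}\nabla^2b'(r,\phi'_{s,r}(x))
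(J_r,J_r)dr=O((\rho')^{-2}).\]
Hence moving $x$ to the net, and $t$ back to an endpoint of a block, changes
$\nabla\phi'_{s,t}(x)$ by $O(\sqrt\rho)$. Now differentiate (\ref{var}) in $x$.
The first two blocks contribute $O(\ell/\rho')$ and the others $\sum\xi_I$, so
\[h(t)\leq\Delta(b,\rho,\tau)+C(\sqrt{L\tau}+\sqrt\rho)<1/2.\]
While $h\leq1/2$ the flow can be continued and $h$ is continuous. Thus $h$ never
reaches $1/2$, and the last bound holds for all the stated $t$.

Finally let $s$ be arbitrary. Up to the next endpoint of a block, the flow maps
$S(\rho')$ into $S(2\rho')$ and has derivative $\Id+O(\ell/\rho')$. So (ii)
follows from the chain rule, after increasing $C$.
\end{proof}

\section{Proof of the dimension bound}\label{pf}

\noindent{\bf Outline of proof.} Lemma \ref{crit} shows that $w$ is good if
$f^w$ is well approximated by smooth drifts whose flows do not expand too fast.
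Lemma \ref{bor} identifies the limit of the approximations when $f$ is only
Borel. Lemma \ref{net} reduces the class of drifts to a finite set at each
scale. In Lemma \ref{cnt} we apply Proposition \ref{be} to all members of this
set, and count the cubes of parameters over which it can fail.\vspace{.2cm}

The first lemma uses comparison with a flow, as in Shaposhnikov's proof
\cite{sha} of Davie's theorem. In it $(\rho_n)$ may be any positive sequence
tending to 0.

\begin{lemma}\label{crit} Let $f\in\cD$ and let $w$ be a continuous path. Let
$b_n$ be drifts which are Lipschitz in $x$ with constant $O(1/\rho_n)$, and let
$\phi^n$ be their real flows. Suppose that for some $\tau>0$
\[[f^w-b_n]_{\rho_n}=O(\rho_n^{6/5}),\qquad
\sup_{0\leq t-s\leq\tau}\Lip\phi^n_{s,t}=O(\rho_n^{-1/10}).\]
Then $w$ is good for $f$.
\end{lemma}

\begin{proof} We have $[f^w-b_n]_1=O(\rho_n^{1/5})$, so the right side of
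(\ref{eq2}) is a continuous map of $\Phi$ into itself. Schauder's theorem gives
a solution with any prescribed value $u(s)$.

Let $u$ be any solution, extended as a constant before time $s$. Then
$u\in\Phi$. If $s\leq r\leq r'\leq r+\rho_n$, Gronwall's inequality gives
$|u(r')-\phi^n_{r,r'}(u(r))|=O(\rho_n^{6/5})$. For $t\leq s+\tau$, sum the
increments of $r\mapsto\phi^n_{r,t}(u(r))$ over $O(1/\rho_n)$ such steps. This
gives
\[|u(t)-\phi^n_{s,t}(u(s))|=O(\rho_n^{-1-1/10+6/5})\to0.\]
So $u(s)$ determines $u$ on $[s,s+\tau]$, and by repetition on $[s,1]$.
\end{proof}

The next lemma adapts the use of open sets in \cite[Lemmas 3.3 and 3.4]{dav}. We
write $\int^*$ for the upper integral, which is subadditive and satisfies the
monotone convergence theorem.

\begin{lemma}\label{bor} Let $w_\theta$ be continuous paths indexed by the
points of a probability space with measure $\nu$. Let $T_n^\theta$ be linear
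operators on the $P$-periodic drifts, with
$[T_n^\theta g]_1\leq C_n\|g\|_{L^1}$, and with
$[T_n^\theta g-g^{w_\theta}]_1\to0$ when $g$ is continuous. Suppose that there
are $\epsilon_n\to0$ such that
\begin{equation}\label{cau}
\int^*\sup_{k\geq n}[T_k^\theta g-T_n^\theta g]_1\,d\nu\leq\epsilon_n
\quad\text{for all }g\in\cD.
\end{equation}
Then for every $f\in\cD$
\begin{equation}\label{unif}
\int^*[f^{w_\theta}-T_n^\theta f]_1\,d\nu\leq3\epsilon_n,
\end{equation}
and $[f^{w_\theta}-T_n^\theta f]_1\to0$ for $\nu$-almost all $\theta$.
\end{lemma}

\begin{proof} For continuous $g\in\cD$ we have
$\int^*[g^{w_\theta}-T_n^\theta g]_1d\nu\leq\epsilon_n$. Let $U$ be an open
periodic subset of $[0,1]\times\R^d$, of measure $|U|$ per period. Applying this
to $g=M\chi e_1$, with continuous periodic $\chi\geq0$ increasing to $1_U$, we
get
\[M\int^*[(1_U)^{w_\theta}]_1\,d\nu\leq\epsilon_n+MC_n|U|.\]
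By Lusin's theorem $f$ agrees with a continuous $g\in\cD$ outside such a set,
with $|U|$ as small as we like. Then $|f-g|\leq2M1_U$ everywhere, and the left
side of (\ref{unif}) is at most $3\epsilon_n+4MC_n|U|$. This proves
(\ref{unif}). For the last assertion, apply (\ref{cau}) and (\ref{unif}) along
a subsequence on which $\epsilon_n$ is summable.
\end{proof}

We return to the notation of section \ref{bes}. Since $B$ has stationary
increments, it is enough to consider $\theta\in[0,1)^m$. Let
$B_0(z)=Z_{\ell_0,\infty}(z)-Z_{\ell_0,\infty}(0)$ and $B_{n+1}=B_n+Z_n$. From
now on $B_n$ denotes this smooth field. Let $\cG_n=\sigma(B_0,\dots,B_n)$, fix
an integer $K\geq(d+1)/\kappa$, and let $\Omega_n\in\cG_n$ be the event that
\begin{equation}\label{om}
|\nabla^iB_n|\leq\rho_n^{1-2i-\kappa}\quad\text{on }[0,1]^{1+m},\qquad
1\leq i\leq K.
\end{equation}
For every $i\geq1$ the Gaussian field $\nabla^iB_n$ has standard deviation
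$C_i\rho_n^{1-2i}$. Sobolev's inequality on cubes of side $\ell_n$, with a large
exponent, therefore shows that $\sum\IP(\Omega_n^c)<\infty$. In the same way,
using cubes of side $\ell_{n+1}$, almost surely $|Z_n|\leq\rho_n^{1/2}$ on
$[0,1]^{1+m}$ for large $n$. Hence $B_n(t,\theta)$ converges uniformly to a
limit $w_\theta(t)$, and we may take $W_\theta=w_\theta-w_\theta(0)$. Define
\[T_n^\theta f(t,x)=\Gamma_nf(t,B_n(t,\theta)+x).\]
For non-random $f$ and $\theta$ we have
$\IE(T_{n+1}^\theta f\,|\,\cG_n)=T_n^\theta f$.

A {\em $k$-cell} is the product of a $(k+1)$-block and a dyadic cube of side
$\rho_{k+1}$ in $[0,P]^d$. Rescale each $k$-cell to the unit cube, and record the
integrals of $f$ against the monomials of degree less than $K$, with components
rounded down to multiples of $\rho_k^{d+1}$. Write $f\sim_ng$ if these records
agree for all $k\leq n$. On $\cD$ this relation has at most
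\begin{equation}\label{ent}
\exp(CL_n\rho_{n+1}^{-d-2})
\end{equation}
classes. Choose a non-random representative of each class, and let $f_n$ be the
representative of the class of $f$. Let $\theta_n$ be $\theta$ rounded down to
the lattice $\rho_n^4\Z^m$. Note that $(f_{n+1},\theta_{n+1})$ determines
$(f_n,\theta_n)$.

\begin{lemma}\label{net} There is a constant $C_0$ such that on $\Omega_n$, if
$f\sim_ng$ and $\theta_n=\theta'_n$, then for every $n$-block $I$ and
$x\in S(\rho_n)$
\[\left|\int_I(T_n^\theta f-T_n^{\theta'}g)(t,x)dt\right|
\leq C_0\rho_n\ell_n.\]
\end{lemma}

\begin{proof} By (\ref{om}), $|B_n(t,\theta)-B_n(t,\theta')|\leq C\rho_n^2$, so
by (\ref{der}) we may assume $\theta=\theta'$. The integral is then that of
$f-g$ over $I\times[0,P]^d$ against the kernel
\[\sum_{j\in P\Z^d}\gamma_n(B_n(t,\theta)+x-y-j).\]
By (\ref{om}), each derivative of the kernel in $t$ costs a factor
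$\rho_n^{-2-\kappa}$, and each derivative in $y$ costs $\rho_n^{-1}$. In the
rescaled coordinates of an $n$-cell, its derivatives of order $i\leq K$ are thus
$O(\rho_n^{-d+\kappa i})$. On each cell it is therefore within $O(\rho_n)$ of a
polynomial of degree less than $K$, with coefficients $O(\rho_n^{-d})$. The
recorded integrals of $f$ and $g$ differ by $O(\rho_n^{d+1})$, and summing over
the cells gives the result.
\end{proof}

Given $f\in\cD$ and $\theta$, put $b_n=T_n^{\theta_n}f_n$. We use Proposition
\ref{be} with this $C_0$ and $p=7m+1$. Call a half-open dyadic cube of side
$\ell_n$ in $[0,1)^m$ {\em $n$-exceptional} for $f$ if it contains a point
$\theta$ at which conclusion (i) or (ii) fails for $b=b_n$, $b'=b_{n+1}$. Let
\[\delta=\tfrac12(1+2\kappa)^2(d+2+\kappa).\]

\begin{lemma}\label{cnt} Almost surely there is $n_1$ such that, for all
$n\geq n_1$, $\Omega_n$ holds and every $f\in\cD$ has at most
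$C\ell_n^{-\delta}$ $n$-exceptional cubes.
\end{lemma}

\begin{proof} The $n$-exceptional cubes depend on $f$ only through $f_{n+1}$.
Fix this representative, condition on $\cG_n$, and suppose $\Omega_n$ holds.
Since $\IE(b_{n+1}|\cG_n)=T_n^{\theta_{n+1}}f_{n+1}$, Lemma \ref{net} gives
(\ref{mean}). There are at most $\rho_n^{-5m}$ values of $\theta_{n+1}$, so for
large $n$ a given cube is exceptional with probability at most
$\rho_n^{p-5m}\leq e^{-1}\ell_n^m$.

Whether a cube $Q$ is exceptional depends only on the restriction of $Z_n$ to
$[0,1]\times Q$. So the cubes fall into $2^m$ families, within each of which
these events are independent. A family has at most $\ell_n^{-m}$ members, so the
probability that $k$ or more of them are exceptional is at most $e^{-k}$. Take
$k=\lceil\rho_{n+2}^{-d-2-\kappa}\rceil\leq2\ell_n^{-\delta}$. By (\ref{ent}),
for large $n$ there are at most $e^{k/2}$ representatives $f_{n+1}$. The lemma
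now follows from the Borel--Cantelli lemma.
\end{proof}

We can now prove (\ref{main}). Fix a realisation as in Lemma \ref{cnt} for
which $B_n$ converges uniformly. For $f\in\cD$ and $n\geq n_1$, let $E_n(f)$ be
the union of the $k$-exceptional cubes over all $k\geq n$. Then
$E(f)=\bigcap_nE_n(f)$ has dimension at most $\delta$.

Freezing $u\in\Phi$ on each $k$-block and using Lemma \ref{net}, we find
$[T_k^\theta f-b_k]_\tau\leq C(\rho_k\tau+\ell_k)$. Adding the bounds (i), we get
\begin{equation}\label{appr}
[T_k^\theta f-b_n]_\tau\leq C(\rho_n^{1/5}\tau+\rho_n^{3/2})
\qquad(k\geq n,\ \theta\notin E_n(f)).
\end{equation}
Let $\nu$ be a probability measure on $[0,1)^m$ which gives mass
$O(r^{\delta'})$ to all balls of radius $r$, for some $\delta'>\delta$. Then
$\nu(E_n(f))=O(\ell_n^{\delta'-\delta})$ uniformly in $f\in\cD$. Together with
(\ref{appr}) and $|T_k^\theta f|\leq M$, this gives (\ref{cau}). The other
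hypotheses of Lemma \ref{bor} are clear. Hence the set
\[E'(f)=\{\theta:\ [f^{w_\theta}-T_n^\theta f]_1\not\to0\}\]
is null for every such $\nu$. This set is analytic, since the seminorm is the
supremum over $u$ and $J$ of a Borel function of $(\theta,u,J)$. By Frostman's
lemma, every analytic set of dimension greater than $\delta$ carries such a
measure \cite[Appendix B]{bp}. So $\dim E'(f)\leq\delta$.

Let $\theta\notin E(f)\cup E'(f)$. Letting $k\to\infty$ in (\ref{appr}) gives the
first hypothesis of Lemma \ref{crit}. For the second, let $C$ be the constant in
(ii), and choose $n_0\geq n_1$ with $\theta\notin E_{n_0}(f)$ and
$C\sum_{k\geq n_0}\sqrt{\rho_k}<1/8$. Since $L_k$ grows geometrically, there is
$c>0$ such that $\tau_n=c/L_n$ satisfies $C\sum_{k\leq n}\sqrt{L_k\tau_n}<1/8$
for all $n$. For large $n$ we also have $\Delta(b_{n_0},\rho_{n_0},\tau_n)<1/8$.
Applying (ii) with $\tau=\tau_n$ at the levels $n_0,\dots,n-1$ in turn, we get
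$\Delta(b_n,\rho_n,\tau_n)<1/2$. Therefore
\[\Lip\phi^n_{s,t}\leq2^{1+(t-s)L_n/c}\leq2\rho_n^{-1/10}\qquad
\text{if }0\leq t-s\leq c/10.\]
By Lemma \ref{crit}, $W_\theta$ is good for $f$. Thus the bad parameters have
dimension at most $\delta$, for all $f\in\cD$ at once. Letting $\kappa\to0$
along a sequence, and $M,P$ run through the positive integers, proves
(\ref{main}).

For non-random $f$ the set $E(f)\cup E'(f)$ is also analytic jointly in $\theta$
and the fields $B_n$. If $m>\delta$, Fubini's theorem therefore shows that
almost every Brownian path is good for $f$, which recovers Davie's theorem.

\section{Drifts with many bad paths}\label{sh}

We now prove Theorem \ref{low}. As in \cite{hr}, we use a random drift which
acts at one scale at a time, in alternating directions. A field which is white
in time would separate trajectories for any noise, but it is not bounded. We
project such a field onto the principal components which the paths of $\mu$ can
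detect. Hypothesis (b) leaves so few of these that the projection is small.

Let $h(t,\cdot)$ be the density of $w(t)$, and $h^*(t,\cdot)$ its centred
Hardy--Littlewood maximal function. By (a), $h^*(t,w(t))<\infty$ for almost all
$(t,w)$. By the Lebesgue density theorem and Fubini's theorem, we can choose
$t_0$ in the prescribed interval with the following property. If
$I_k=[t_0+2^{-k},t_0+2^{1-k})$, then for $\mu$-almost every $w$ and all large $k$
\begin{equation}\label{half}
|\{t\in I_k:\ h^*(t,w(t))\leq k\}|\geq\tfrac12|I_k|.
\end{equation}
Put
\[r_k=2^{-k^2},\qquad a_k=2^kr_{k-1},\qquad R_k=8^ka_k.\]
These three lengths differ by factors $2^{O(k)}$, and such factors are smaller
than any fixed negative power of $r_k$. Let $e(k)$ be $e_1$ for even $k$ and
$e_2$ for odd $k$. We construct the drift on $I_k$ for a large $k$, and write
$r,a,R,e$ for $r_k,a_k,R_k,e(k)$.\vspace{.2cm}\\
{\bf The projection.} Dilate a fixed smooth bump to a function $\varphi$ with
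$\|\varphi\|_2=1$, supported in the centred box with side $R$ in the direction
$e$ and side $r$ in the other coordinate directions. Let
$\mathcal H=L^2(I_k\times\R^d,2^kdt\,dy)$. With $v_d$ the volume of the unit
ball, set
\[U=\{(t,y):\ \mu(|w(t)-y|\leq2R)\leq kv_d(4R)^d\},\]
\[F_{w,x}(t,y)=\varphi(w(t)+x-y)1_U(t,y).\]
Then $\|F_{w,x}\|\leq1$ in $\mathcal H$, and $F_{w,x}$ is Lipschitz in $(w,x)$
with constant $C/r$. If (\ref{half}) holds and $|x|\leq R$, then
$\|F_{w,x}\|^2\geq1/2$.

Choose a set $\mathcal X$ of $2^{O(k)}$ points in $\{|x|\leq R\}$, so that each
$F_{w,x}$ with $|x|\leq R$ is within $1/8$ of some $F_{w,x'}$ with
$x'\in\mathcal X$. By (b) there is an increasing sequence of closed sets $X_k$,
whose union has full measure, such that $X_k$ can be covered by
$k\epsilon^{-D}$ balls of radius $\epsilon$ for every $\epsilon\leq1$. Consider
the positive trace class operator
\[\mathcal C=\sum_{x\in\mathcal X}\int_{X_k}F_{w,x}\otimes F_{w,x}\,d\mu(w),\]
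with eigenvalues $\lambda_1\geq\lambda_2\geq\cdots$ and orthonormal
eigenfunctions $\chi_i$. Cover $X_k$ by balls of radius $2^{-Ck}r$, with $C$
large. The vectors $F_{w,x}$, with $w$ a centre and $x\in\mathcal X$, span a
space of dimension at most $n=2^{O(k)}r^{-D}$. The compression of $\mathcal C$
to its orthogonal complement has trace at most $2^{-k}$. Hence
$\sum_{i>n}\lambda_i\leq2^{-k}$.

Let $\Pi$ be the projection onto the span of those $\chi_i$ with
$\lambda_i\geq2^{-k}/n$. Sums over $i$ below refer to these indices. The trace
of $(1-\Pi)\mathcal C$ is at most $2^{1-k}$. By Markov's inequality and the
Borel--Cantelli lemma, for almost every $w$ and all large $k$ we have
$\|(1-\Pi)F_{w,x}\|\leq1/4$ whenever $|x|\leq R$. If $x$ and $x'$ differ by at
least $r$ in the direction $e(k+1)$, then $F_{w,x}$ and $F_{w,x'}$ are
orthogonal. For such $w$, $k$, $x$, $x'$ we conclude that
\begin{equation}\label{sep}
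\|\Pi(F_{w,x}-F_{w,x'})\|\geq\tfrac12\qquad\text{if }|x|,|x'|\leq R.
\end{equation}

Define $\chi_i$ at every point by $\chi_i=\lambda_i^{-1}\mathcal C\chi_i$. The
functions $\lambda_i^{-1/2}\langle F_{w,x},\chi_i\rangle$ are orthonormal on
$X_k\times\mathcal X$, so Bessel's inequality gives
\[\sum_i\lambda_i\chi_i(t,y)^2\leq\sum_{x\in\mathcal X}\int
F_{w,x}(t,y)^2d\mu(w).\]
The right side is at most $2^{O(k)}$ by the definition of $U$, and its integral
in $y$ is at most $\#\mathcal X$. So $\eta=\sum_i\chi_i^2$ satisfies, for every
$t$,
\begin{equation}\label{eta}
\|\eta(t,\cdot)\|_\infty+\|\eta(t,\cdot)\|_1\leq2^{O(k)}r^{-D}.
\end{equation}
{\bf The drift.} Take standard normal variables $\xi_i$, independent for
different $i$ and $k$, and put
\[g(t,x)=2^ka\sum_i\xi_i\int\varphi(x-y)\chi_i(t,y)dy.\]
For an interval $J\subset I_k$ we then have
\begin{equation}\label{gau}
\int_Jg(t,w(t)+x)dt=a\sum_i\xi_i\langle1_JF_{w,x},\chi_i\rangle.
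\end{equation}
Let $\beta=1-(D-d)/2>\alpha$. By the Cauchy--Schwarz inequality,
\[\IE|\nabla^jg|^2\leq4^ka^2\|\nabla^j\varphi\|_1\,(|\nabla^j\varphi|*\eta),
\qquad\|\nabla^j\varphi\|_1\leq2^{O(k)}r^{d/2-j}.\]
By (\ref{eta}), both the supremum and the integral in $x$ of
$r^{2j}\IE|\nabla^jg(t,x)|^2$ are at most $2^{O(k)}r^{2\beta}$, for $j\leq3$.
Let $N(t)=\sum_{j=0}^2r^j\|\nabla^jg(t,\cdot)\|_\infty$. For $q>d$, Sobolev's
inequality at scale $r$ and the equivalence of Gaussian moments give
\[\IE N(t)^q\leq C_qr^{-d}(2^{O(k)}r^\beta)^q.\]
Fixing $q$ large, we deduce that $\IE(N(t)1_{N(t)>r^\alpha})\leq r^{10}$ for
large $k$. So with probability at least $1-r$
\begin{equation}\label{tru}
\int_{I_k}N(t)1_{N(t)>r^\alpha}dt\leq r^9.
\end{equation}
Let $\tilde g=g1_{N\leq r^\alpha}$. Define $f=\tilde ge$ on $I_k$, for all large
$k$, and $f=0$ at other times. Then $|f|\leq r^\alpha$ and
$|\nabla f|\leq r^{\alpha-1}$ on $I_k$, so $f$ has the required bound and
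H\"older regularity.\vspace{.2cm}\\
{\bf The motion on $I_k$.} Fix a path $w$ for which (\ref{sep}) holds for all
large $k$. Let $J$ be one of the $2^l$ equal subintervals of $I_k$, where
$0\leq l\leq4k^2$, and let $G_J(x)=\int_J\tilde g(t,w(t)+x)dt$. We claim that,
with probability at least $1-2r$, (\ref{tru}) holds and
\begin{equation}\label{gj}
|G_J(x)|\leq k^2a2^{-l/2},\qquad|\partial_eG_J(x)|\leq k^28^{-k}2^{-l/2}
\end{equation}
for all such $J$ and $|x|\leq2$. Indeed, the Gaussian variable (\ref{gau}) has
standard deviation at most $a2^{-l/2}$, and its derivative in the direction $e$
has standard deviation at most $C(a/R)2^{-l/2}$. Each exceeds half the bound in
(\ref{gj}) with probability at most $2\exp(-ck^4)$. There are $2^{O(k^2)}$
choices of $J$ and of $x$ in an $r^{10}$-net. The errors from truncation and
from the net are $O(r^8)$, by (\ref{tru}) and the definition of $\tilde g$. This
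proves the claim.

On this event let $u$ solve (\ref{eq2}) on $I_k$, starting from $x$ with
$|x|\leq R$. It moves in the direction $e$ and stays in $\{|x|\leq2\}$. Let
$u_J$ be the increment of $u\cdot e$ over $J$, and put
\[\Theta=\max_J2^{l/2}|u_J|,\qquad D_J=u_J-G_J(u(\inf J)).\]
When $l=4k^2$ we have $|D_J|\leq|J|^2/r\leq2^{-l}r^3$. When $l<4k^2$ and
$J',J''$ are the two halves of $J$ in order,
\[|D_J-D_{J'}-D_{J''}|=|G_{J''}(u(\inf J''))-G_{J''}(u(\inf J'))|
\leq k^28^{-k}2^{-l}\Theta.\]
Summing over the levels gives $|D_J|\leq2^{-l}(4k^48^{-k}\Theta+r^3)$. With
(\ref{gj}) this implies $\Theta\leq2k^2a$ for large $k$. Hence
\begin{equation}\label{mov}
|u_{I_k}|\leq2k^2a_k,\qquad
\left|u_{I_k}-\int_{I_k}g(t,w(t)+x)dt\right|\leq r_{k-1}.
\end{equation}

Suppose two solutions enter $I_k$ at points $x,x'$ of norm at most $R_k$, which
differ by at least $r_k$ in the direction $e(k+1)$ and are determined by the
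drift at earlier times. Given that drift, the difference of their integrals in
(\ref{mov}) is Gaussian. By (\ref{sep}) and (\ref{gau}) its standard deviation
is at least $a_k/2$, so it lies in a given interval of length $6r_{k-1}$ with
probability $O(2^{-k})$. Except with probability $O(2^{-k})$, the two solutions
therefore leave $I_k$ differing by at least $r_{k-1}$ in the direction
$e(k)$.\vspace{.2cm}\\
{\bf Conclusion.} Take $n>k_1$ large, and start two solutions at time
$\inf I_n$ from $0$ and $r_ne(n+1)$. Since $r_n+\sum_{j>k}2j^2a_j\leq R_k$ for
$k_1\leq k\leq n$, the last paragraph applies on $I_n,I_{n-1},\dots,I_{k_1}$ in
turn. With probability at least $1-C2^{-k_1}$, the solutions are at distance at
least $r_{k_1-1}$ at the end of $I_{k_1}$. By Fatou's lemma, with the same lower
bound on the probability this happens for infinitely many $n$.

Extend these solutions as constants to earlier times. As $f$ is bounded,
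continuous in $x$, and zero before $t_0$, the Arzel\`a--Ascoli theorem gives two
different solutions of (\ref{eq2}) with $u=0$ on $[0,t_0]$. Letting
$k_1\to\infty$, we see that for $\mu$-almost every $w$ this happens almost
surely. The events used are jointly measurable in $w$ and the normal variables.
By Fubini's theorem, almost every realisation of $f$ satisfies Theorem
\ref{low}.\qed

\begin{proof}[Proof of the second part of Theorem \ref{mth}] Let $d/2<s<1+d/2$.
Take a Cantor set in $\R^m$ which can be covered by $O(r^{-s})$ balls of radius
$r$, with a probability measure $\nu$ giving mass $O(r^s)$ to each such ball. Let
$\mu$ be the image of $\nu$ under $\theta\mapsto W_\theta$. As $B$ is locally
H\"older of every order less than $1/2$, hypothesis (b) holds almost surely for
any $D\in(2s,d+2)$.

With $h=|\theta-\theta'|$, each component of $W_\theta(t)-W_{\theta'}(t)$ has
variance $2(t+h-\sqrt{t^2+h^2})\geq\min(t,h)$. So for $t>0$ the law $\mu_t$ of
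$w(t)$ under $\mu$ satisfies
\[\IE\int|\hat\mu_t(\xi)|^2d\xi\leq C\iint\min(t,|\theta-\theta'|)^{-d/2}
d\nu(\theta)d\nu(\theta')<\infty.\]
Hence (a) also holds almost surely. Theorem \ref{low} gives a drift for which
$W_\theta$ is bad for $\nu$-almost all $\theta$, and these $\theta$ form a set of
dimension at least $s$.

Do this for a sequence of $s$ increasing to $1+d/2$, with the drifts supported
in disjoint time intervals, and add the drifts. Two solutions which branch
within one interval can be continued to time 1, because the sum is bounded and
continuous in $x$. So all the parameters just found are bad for the sum.
\end{proof}

\section{Finite-dimensional noise}\label{fd}

This section proves Theorem \ref{lin}. Let $N=d+2$, and let $\mathcal Q$ be the
cube of $d\times N$ matrices with entries in $[0,1]$. We first construct a Peano
curve which fills a large part of $\mathcal Q$ even in a very short time. Put
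$\tau_j=16^{-j}$.

\begin{lemma}\label{pea} There is a continuous surjection
$A:[0,1]\to\mathcal Q$ such that, for each $j\geq1$ and each dyadic interval $I$
of length $\tau_j$, the image under $A$ of Lebesgue measure on $I$ has density at
most $2^{dN}j^{1/2}\tau_j$.
\end{lemma}

\begin{proof} Let $j_0=0$ and $j_i=4^{dNi}$ for $i\geq1$. At stage $i$ we assign
to each dyadic interval of length $\tau_{j_i}$ a closed dyadic subcube of
$\mathcal Q$ of side $2^{-i}$, in such a way that consecutive intervals receive
cubes which meet. To pass to the next stage, assign to the subintervals of each
interval the $2^{dN}$ children of its cube, using each child equally often. Any
two children meet, and each is used at least twice. So we are free to prescribe
the first and the last, and we choose them to contain points common to the
neighbouring cubes.

The nested cubes define a continuous surjection $A$. It maps the uniform
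distribution on an interval of stage $i$ to the uniform distribution on its
cube. If $i\geq1$ is the least index with $j_i\geq j$, then $I$ is a union of
intervals of stage $i$, and $2^{dNi}\leq2^{dN}j^{1/2}$.
\end{proof}

Let $w_\theta(t)=A(t)\theta$ for $\theta\in\R^N$, and let
$V=\{w_\theta-w_\theta(0):\theta\in\R^N\}$. This space has dimension $N$ because
$A$ is onto. Let $\nu$ be the standard Gaussian measure on $\R^N$. We show that
for $f\in\cD$, the path $w_\theta$ is good for $\nu$-almost all $\theta$.

Take a real Schwartz function $\chi$ whose Fourier transform is 1 on the unit
ball and vanishes outside the ball of radius 2. Let $f^{(j)}$ be the convolution
of $f$ in space with $2^{jd}\chi(2^j\cdot)$. Put $h_j=f^{(j)}-f^{(j-1)}$ and
$b_n=T_n^\theta f=(f^{(n)})^{w_\theta}$. The function $h_j$ is a trigonometric
polynomial in $x$, with $O(2^{jd})$ frequencies $\xi$, all satisfying
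$2^{j-1}\leq|\xi|\leq2^{j+1}$. For a dyadic interval $I$ of length $\tau_j$
define
\[S_I(\theta)=\sum_\xi\left|\int_I\hat h_j(t,\xi)e^{i\xi\cdot A(t)\theta}dt
\right|.\]
Then $\int_Ih_j^{w_\theta}(t,x)dt$ is bounded by $S_I$, and its derivative by
$2^{j+1}S_I$, for all $x$. By Lemma \ref{pea}, integrating over the $N$ columns
of the matrix separately,
\[\sup_s\int_I\exp\left(-\tfrac12|(A(t)-A(s))^T\xi|^2\right)dt\leq
Cj^{1/2}\tau_j|\xi|^{-N}.\]
The integrand is $\int e^{i\xi\cdot(A(t)-A(s))\theta}d\nu$. So Schur's test in
time, and the Cauchy--Schwarz inequality in $\xi$, give
\[\int S_I^2d\nu\leq Cj^{1/2}\tau_j2^{j(d-N)}\int_I\|h_j(t,\cdot)\|_2^2dt.\]
Put $s_j^2=4^j\tau_j^{-1}\sum_{|I|=\tau_j}S_I^2$ and
$R^2=\sum_{j\geq1}j^{-1/2}s_j^2$. Since $N=d+2$ and $\sum_j\|h_j\|_2^2\leq C$, we
get $\int R^2d\nu\leq C$, uniformly for $f\in\cD$. Also
\begin{equation}\label{sj}
s_j\leq Rj^{1/4},\qquad\sum_{j\leq n}s_j\leq Rn^{3/4}.
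\end{equation}

Freezing $u\in\Phi$ on the intervals $I$ of length $\tau_j$, we find for any
interval $J$
\[\left|\int_Jh_j^{w_\theta}(t,u(t))dt\right|\leq\sum_{I\subset J}S_I
+C2^j\tau_j\leq2^{-j}s_j|J|^{1/2}+C8^{-j}.\]
With (\ref{sj}) this gives (\ref{cau}), so Lemma \ref{bor} applies. Summing over
$j>n$, we obtain for almost all $\theta$
\[[f^{w_\theta}-b_n]_{2^{-n}}\leq C(1+R)n^{1/4}2^{-3n/2}.\]
This is the first hypothesis of Lemma \ref{crit}, with $\rho_n=2^{-n}$.

For the second, let $u$ be a trajectory of $b_n$. Its Lipschitz constant is at
most $M\|\chi\|_1$. The derivative $Y$ of the flow along $u$ solves $dY=dK\,Y$,
where $dK=\nabla b_n(t,u(t))dt$. Freezing $u$ again, we see that $h_j$
contributes at most
\[C\Big(2^j\sum_{I\subset J}S_I+4^j\tau_j|J|+2^j\min(\tau_j,|J|)\Big)\]
to the increment of $K$ over $J$, while $f^{(0)}$ contributes $O(|J|)$. Let
$\omega$ be the measure on $[0,1]$ with density
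\[1+\sum_{j=1}^n2^j\tau_j^{-1}\sum_{|I|=\tau_j}S_I1_I.\]
Its mass is at most $1+Rn^{3/4}$ by (\ref{sj}). Since
$\sum_j2^j\min(\tau_j,|J|)\leq C|J|^{3/4}$, the increment of $K$ over $J$ is at
most $C\omega(J)^{3/4}$ whenever $\omega(J)\leq1$.

Consider an interval of $\omega$-measure at most $c\leq1$, with $Y=\Id$ at its
left end. Let $\|Y\|$ be the H\"older seminorm of order $3/4$ on this interval,
with time measured by $\omega$. Young's inequality \cite{you} gives
\[\left|\int_r^{r'}dK\,(Y-Y(r))\right|\leq C\|Y\|\,\omega([r,r'])^{3/2}.\]
Hence $\|Y\|\leq C\sup|Y|+Cc^{3/4}\|Y\|$, and also
$\sup|Y|\leq1+c^{3/4}\|Y\|$. For a small constant $c$ these imply $|Y|\leq2$.
Dividing $[0,1]$ into such intervals, we get
$\Lip\phi^n_{s,t}\leq\exp(C+CRn^{3/4})$, which is $O(2^{n/10})$ when $R<\infty$.
Lemma \ref{crit} now proves the first part of Theorem \ref{lin}.

For the second part, write the given subspace as
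$\{A(\cdot)\theta:\theta\in\R^N\}$, where now $N\leq d+1$ is its dimension. If
$A(t)$ has rank $d$ for almost all $t$, apply Theorem \ref{low} to a Gaussian
measure on the subspace, with $D=d+1$. Otherwise the set $T$ of times at which
the rank is less than $d$ has positive measure. By Fubini's theorem there is
$v\in\R^d$ which lies outside the range of $A(t)$ for almost all $t\in T$. Let
$f(t,x)=v$ if $t\in T$ and $x$ is outside the range of $A(t)$, and let
$f(t,x)=0$ otherwise. For every $w$ in the subspace, both $w(t)$ and
$w(t)+|T\cap[0,t]|v$ solve (\ref{eq1}) with $s=0$, $y=0$. This completes the
proof of Theorem \ref{lin}.

\section{An application}\label{app}

The estimates of section \ref{pf} are uniform in the drift. As a result, for one
realisation of the field, solutions depend continuously on the drift even in the
weak topology.

\begin{cor}\label{cor} Let $m>1+d/2$. Almost surely the following holds. Let
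$g_k$ be any uniformly bounded sequence of drifts converging weak-$*$ in
$L^\infty$ to a drift $f$. Let $x_\theta^k$ and $x_\theta$ be the solutions of
(\ref{eq1}) for $g_k$ and $f$, with $w=W_\theta$, $s=0$ and $y=0$. Then every
subsequence has a further subsequence along which $x_\theta^k\to x_\theta$
uniformly on $[0,1]$, for almost all $\theta\in[0,1)^m$.
\end{cor}

\begin{proof} The paths $W_\theta$, $\theta\in[0,1)^m$, are uniformly bounded,
so we may assume that all the drifts lie in one class $\cD$. Choose $\kappa$
with $\delta<m$. Then (\ref{unif}) holds for all members of $\cD$, with $\nu$
equal to Lebesgue measure.

For fixed $n$, the functionals $g\mapsto\int_JT_n^\theta g(t,u(t))dt$ are given
by kernels which form a precompact subset of $L^1$ as $\theta$, $J$ and
$u\in\Phi$ vary. Hence $[T_n^\theta(g_k-f)]_1\to0$ uniformly in $\theta$. By
(\ref{unif}),
\[\int^*[g_k^{w_\theta}-f^{w_\theta}]_1\,d\theta\to0,\]
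and we can pass to a subsequence along which the integrand tends to 0 almost
everywhere. For almost all $\theta$, the path $w_\theta$ is good for all the
drifts concerned, and the right side of (\ref{eq2}) is continuous on $\Phi$. For
these $\theta$ the sequence $x_\theta^k-w_\theta$ is precompact, and each of its
limit points solves (\ref{eq2}). By uniqueness it converges to
$x_\theta-w_\theta$.
\end{proof}

In Corollary \ref{cor} both the limit and the approximating drifts may be
chosen with full knowledge of the noise, including its future.

\begin{thebibliography}{99}

\bibitem{all} L. Anzeletti, K. L\^e and C. Ling, {\em Path-by-path uniqueness for
stochastic differential equations under Krylov--R\"ockner condition},
arXiv:2304.06802.

\bibitem{bp} C. J. Bishop and Y. Peres, {\em Fractals in Probability and
Analysis}, Cambridge University Press, 2017.

\bibitem{bgm} D. C. Brydges, G. Guadagni and P. K. Mitter, {\em Finite range
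decomposition of Gaussian processes}, J. Stat. Phys. {\bf115} (2004), 415--449.

\bibitem{blm} O. Butkovsky, K. L\^e and T. Matsuda, {\em Strong well-posedness
and path-by-path uniqueness for fractional SDEs with integrable drifts},
arXiv:2611.16344.

\bibitem{cg} R. Catellier and M. Gubinelli, {\em Averaging along irregular curves
and regularisation of ODEs}, Stochastic Process. Appl. {\bf126} (2016),
2323--2366.

\bibitem{chr} M. Colombo, E. Hess-Childs and K. Rowan, {\em Effective Lagrangian
regularity and the uniqueness threshold for random H\"older velocity fields},
arXiv:2608.05931.

\bibitem{dav} A. M. Davie, {\em Uniqueness of solutions of stochastic
differential equations}, Int. Math. Res. Not. (2007), Art. ID rnm124.

\bibitem{dr} R. Duboscq and A. R\'eveillac, {\em Stochastic regularization
effects of semi-martingales on random functions}, arXiv:1507.05579.

\bibitem{fr} D. A. Freedman, {\em On tail probabilities for martingales}, Ann.
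Probab. {\bf3} (1975), 100--118.

\bibitem{gg} L. Galeati and M. Gubinelli, {\em Noiseless regularisation by
noise}, Rev. Mat. Iberoam. {\bf38} (2022), 433--502.

\bibitem{hl} Z. Hao and K. L\^e, {\em Well-posedness of rough differential
equations at the Krylov--R\"ockner integrability threshold}, arXiv:2610.39153.

\bibitem{hp} F. A. Harang and N. Perkowski, {\em $C^\infty$-regularization of
ODEs perturbed by noise}, Stoch. Dyn. {\bf21} (2021), 2140010.

\bibitem{hr} E. Hess-Childs and K. Rowan, {\em Sharp pathwise nonuniqueness for
additive SDEs}, arXiv:2604.23883.

\bibitem{hsy} B. R. Hunt, T. Sauer and J. A. Yorke, {\em Prevalence: a
translation-invariant ``almost every'' on infinite-dimensional spaces}, Bull.
Amer. Math. Soc. {\bf27} (1992), 217--238.

\bibitem{sha} A. V. Shaposhnikov, {\em Some remarks on Davie's uniqueness
theorem}, Proc. Edinb. Math. Soc. {\bf59} (2016), 1019--1035.

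\bibitem{ver} A. Yu. Veretennikov, {\em On strong solutions and explicit formulas
for solutions of stochastic integral equations}, Math. USSR Sb. {\bf39} (1981),
387--403.

\bibitem{you} L. C. Young, {\em An inequality of the H\"older type, connected
with Stieltjes integration}, Acta Math. {\bf67} (1936), 251--282.

\bibitem{zhao} G. Zhao, {\em SDEs with random and irregular coefficients},
arXiv:2003.04436.

\end{thebibliography}

\end{document}
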